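\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\def\pmp{p.m.p.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\title{Minimal models of non-free actions and the class of allosteric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a \pmp{} action of an infinite countable group has a minimal topologically free model if and only if the support of its IRS contains no confined subgroup. This characterizes allosteric groups. We deduce that all countable acylindrically hyperbolic groups, and all non-trivial countable wreath products over infinite groups, have a continuum of weakly mixing allosteric actions, and we determine which orientable $3$-manifold groups are allosteric. We also show that a group which virtually embeds in a right-angled Artin group is either virtually abelian or has a continuum of profinite allosteric actions.
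\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group acting minimally on a compact Hausdorff space $C$, and let $\mu$ be an ergodic invariant Borel probability measure on $C$. There are two natural ways of asking that the fixed point sets $\Fix(\gamma)$, for $\gamma\neq 1$, be small. The action is \defin{topologically free} when they are all nowhere dense, and \defin{essentially free} when they are all $\mu$-null. The second property implies the first. Following Joseph \cite{Jos21}, we call the action \defin{allosteric} when it has the first property and not the second, and we call $\Gamma$ allosteric when it has such an action. The Main Question of \cite{Jos21} asks which groups are allosteric.

Write $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ for the compact space of subgroups of $\Gamma$. An \defin{invariant random subgroup}, or IRS, is a conjugation invariant Borel probability measure on $\Sub(\Gamma)$. It is trivial if it equals $\delta_{\{1\}}$. The IRS of a probability measure preserving (\pmp{}) action is the law of the stabilizer of a random point. A subgroup is \defin{confined} if the closure of its conjugacy class does not contain $\{1\}$.

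\begin{df}
An IRS is \defin{unconfined} if its support contains no confined subgroup.
\end{df}

We first recall the negative results. Groups with countably many subgroups, abelian groups, lattices in higher rank simple Lie groups and the finitary symmetric group are not allosteric, see \cite{Jos21}. A general obstruction is implicit in \cite[Remark 4.4]{Jos21}: the IRS of an allosteric action has to be unconfined.

On the positive side, the first examples were non-amenable free products of non-trivial residually finite groups, due to Bergeron and Gaboriau \cite{BG}, and independently to Ab\'ert and Elek \cite{AE} for free groups. The main theorem of \cite{Jos21} provides a continuum of profinite allosteric actions for each non-amenable surface group. Joseph later found amenable examples among the wreath products $\Z^d\wr\Lambda$ \cite{Jos23}, and Hirshberg and Wu extended his construction to further residually finite wreath products \cite{HWu}. All these actions are profinite. Alvarez, Brum, Mart\'inez and Potrie have announced work in progress \cite{ABMP} giving new families of allosteric groups by towers of finite covers, among them hyperbolic $3$-manifold groups, as well as an allosteric action of the free group $F_2$ with no profinite factor.

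Our main result says that the above obstruction is the only one.

\begin{thm}\label{thm.main}
A countable group is allosteric if and only if it has a non-trivial unconfined IRS.
\end{thm}

More precisely, every \pmp{} action of an infinite group whose IRS is unconfined is isomorphic to a minimal topologically free action on the Cantor space, see Theorem \ref{thm.model}. For essentially free actions, the existence of minimal models is a theorem of Weiss \cite{Weiss}; see also \cite{Elek}, and \cite{HZ} for free non-singular actions. Glasner and Weiss \cite{GW} showed that a non-free ergodic action may have no minimal model at all.

Theorem \ref{thm.main} makes no use of finite quotients, and it applies to large classes of groups.

\begin{thm}\label{thm.wm}
Let $\Gamma$ be a countable group of one of the following kinds:
\begin{itemize}
\item[$(a)$] $\Gamma/Z$ is acylindrically hyperbolic for some normal subgroup $Z$ which is trivial or infinite cyclic;
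\item[$(b)$] $\Gamma=L\wr Q$, where $L$ is non-trivial and $Q$ is infinite.
\end{itemize}
Then there is $\gamma\in\Gamma$ such that for every $0<t<1$, the group $\Gamma$ has a weakly mixing allosteric action on the Cantor space in which $\Fix(\gamma)$ has measure $t$. In particular, the IRS's of these actions are pairwise distinct.
\end{thm}

Case $(a)$ covers all non-elementary hyperbolic groups, the mapping class groups of closed orientable surfaces of genus at least $2$, and $\mathrm{Out}(F_n)$ for $n\geq 2$, see \cite{Osin}. The closest earlier result is that of Glasner and Hase \cite{GH}: acylindrically hyperbolic groups have weakly mixing \pmp{} actions that are faithful and not essentially free.

For profinite actions, we extend the main theorem of \cite{Jos21} as follows. Right-angled Artin groups are always assumed to be finitely generated, but their subgroups are not.

\begin{thm}\label{thm.prof}
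Let $\Gamma$ be a group with a finite index subgroup that embeds in a right-angled Artin group. If $\Gamma$ is virtually abelian, then it is not allosteric. Otherwise it has a continuum of profinite allosteric actions with pairwise distinct IRS's, no two of which are topologically or measurably isomorphic.
\end{thm}

This applies to finitely generated Coxeter groups \cite{HW10} and to hyperbolic groups that act geometrically on CAT(0) cube complexes \cite{HW08,Agol}. The latter include the non-amenable surface groups, and also the closed hyperbolic $3$-manifold groups, where the statement overlaps with the announcement \cite{ABMP}.

The question that closes \cite{Jos21} asks whether fundamental groups of compact orientable aspherical $3$-manifolds are allosteric. The first item below answers it completely.

\begin{cor}\label{cor.examples}\leavevmode
\begin{enumerate}
\item A subgroup of the fundamental group of a compact orientable $3$-manifold is allosteric if and only if it is not virtually polycyclic.
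\item A lattice in a connected non-compact simple Lie group $G$ with trivial center is allosteric if and only if $G$ has real rank one.
\item There are allosteric groups with property $(T)$, allosteric groups with no proper finite index subgroup, and allosteric groups of intermediate growth.
\end{enumerate}
\end{cor}

Section \ref{sec.pre} collects preliminary facts; we show there that a single profinite allosteric action always yields a continuum of them. Minimal models are built in Section \ref{sec.model}. Section \ref{sec.raag} produces the finite index subgroups needed for Theorem \ref{thm.prof}. The results stated above are proved in Section \ref{sec.proof}.

\section{Preliminaries}\label{sec.pre}

We equip each countable group $\Gamma$ with an integer valued left invariant metric $d$ whose balls are finite, for instance a weighted word metric. The closed ball of radius $r$ about $1$ is denoted by $B_r$, so that $EB_r$ is the $r$-neighborhood of $E\subset\Gamma$. A subset of $\Gamma$ is \defin{$r$-separated} if its distinct points are at distance $>r$, and \defin{$r$-dense} if it meets every ball of radius $r$. We identify subsets of $\Gamma$ with elements of $\{0,1\}^\Gamma$. The group acts on functions on $\Gamma$ by $(\gamma y)(g)=y(\gamma^{-1}g)$. A subset $M$ of a $\Gamma$-set $X$ is \defin{syndetic} if $KM=X$ for some finite $K\subset\Gamma$.

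\subsection{Unconfined IRS's and topological freeness}

\begin{lem}\label{lem.unconfined}
An IRS $\nu$ is unconfined if and only if for every finite $F\subset\Gamma\setminus\{1\}$ there is a finite $K\subset\Gamma$ such that the set
\[O_{F,K}:=\{H\in\Sub(\Gamma)\mid k^{-1}Hk\cap F=\emptyset\text{ for some }k\in K\}\]
has full measure. This set then contains $\supp(\nu)$.
\end{lem}

\begin{proof}
The set $O_{F,K}$ is clopen, so it has full measure exactly when it contains $\supp(\nu)$. A subgroup is not confined exactly when it lies in $\bigcup_K O_{F,K}$ for every $F$. The lemma follows by compactness of $\supp(\nu)$.
\end{proof}

\begin{lem}\label{lem.topfree}
A minimal action of $\Gamma$ on a compact Hausdorff space $C$ is topologically free if and only if the open set $U_F:=\{x\in C\mid \Stab(x)\cap F=\emptyset\}$ is non-empty for every finite $F\subset\Gamma\setminus\{1\}$. In that case, the IRS given by any invariant Borel probability measure is unconfined.
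\end{lem}

\begin{proof}
By minimality and compactness, non-empty open sets are syndetic. If $\gamma\neq1$ and $\Fix(\gamma)$ has non-empty interior, then $K\Fix(\gamma)=C$ for some finite $K$, so $U_F$ is empty for $F=\{k\gamma k^{-1}\mid k\in K\}$. If the action is topologically free, then $U_F$ is the complement of a nowhere dense set. Hence $KU_F=C$ for some finite $K$. All stabilizers then lie in $O_{F,K}$, and Lemma \ref{lem.unconfined} applies.
\end{proof}

We shall use the following form of the classical marker lemma.

\begin{lem}\label{lem.marker}
Let $\Gamma\acts(X,\mu)$ be a Borel \pmp{} action on a standard probability space and let $R\geq 0$. Suppose that $X_R:=\{x\in X\mid\Stab(x)\cap B_R=\{1\}\}$ is syndetic. Then there is a syndetic Borel set $M\subset X$ such that $\gamma M\cap M=\emptyset$ for all $\gamma\in B_R\setminus\{1\}$. In particular, $\mu(M)\leq 1/\lvert B_{R/2}\rvert$.
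\end{lem}

\begin{proof}
Join two distinct points $x,x'\in X_R$ when $x'\in B_Rx$. This Borel graph has bounded degree, so it has a maximal independent set $M$ which is Borel \cite[Section 4]{KST}. Independence and the inclusion $M\subset X_R$ give the disjointness. Maximality gives $X_R\subset B_RM$, so $M$ is syndetic. Finally, the sets $\gamma M$ for $\gamma\in B_{R/2}$ are pairwise disjoint.
\end{proof}

\subsection{Profinite actions}

A \defin{chain} is a decreasing sequence $(\Gamma_n)$ of finite index subgroups of $\Gamma$. The associated \defin{profinite action} $\Gamma\acts\varprojlim\Gamma/\Gamma_n$ is minimal and uniquely ergodic. The measure of $\Fix(\gamma)$ is the limit of the proportion of points of $\Gamma/\Gamma_n$ fixed by $\gamma$. A minimal profinite action is topologically free exactly when it comes from some chain with trivial intersection. See \cite[Section 2.2]{Jos21} for these facts.

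\begin{prop}\label{prop.continuum}
Suppose that $\Gamma$ has a profinite allosteric action in which some $\gamma\neq1$ fixes a set of measure $t_0>0$. Then for every $0<t\leq t_0$, it has a profinite allosteric action in which $\Fix(\gamma)$ has measure exactly $t$.
\end{prop}

\begin{proof}
Let $(\Gamma_n)$ be a chain with trivial intersection that defines the action. Let $G$ be the inverse limit of the quotients of $\Gamma$ by the normal cores of the $\Gamma_n$, and let $\lambda$ be its Haar probability measure. Then $G$ is a metrizable profinite group containing $\Gamma$ densely, and the action is $\Gamma\acts G/P_0$ for a closed subgroup $P_0$ with $P_0\cap\Gamma=\{1\}$.

For any closed subgroup $P\leq P_0$, the action $\Gamma\acts G/P$ is minimal and profinite. It is topologically free because $P\cap\Gamma=\{1\}$. The measure of $\Fix(\gamma)$ in this action is $\lambda(D_P)$, where
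\[D_P:=\{g\in G\mid g^{-1}\gamma g\in P\}.\]
This closed set is disjoint from $\Gamma$, so its interior is empty.

Consider the closed subgroups $P\leq P_0$ with $\lambda(D_P)\geq t$. By second countability, the intersection of a totally ordered family of them is the intersection of a countable subfamily, so it satisfies the same inequality. Zorn's lemma thus gives a minimal such $P$. Suppose that $\lambda(D_P)>t$. Translation is continuous on $L^1(G)$, so for all $u$ in some open subgroup $U$,
\[\lambda(D_{P\cap u^{-1}Pu})=\lambda(D_P\cap D_Pu)>t.\]
By minimality $P\cap u^{-1}Pu=P$, hence $D_P\subset D_Pu$, for all $u\in U$. Then $D_P=D_PU$ is open and non-empty, a contradiction. Therefore $\lambda(D_P)=t$.
\end{proof}

\section{Minimal models of non-free actions}\label{sec.model}

Throughout this section, $\Gamma$ is an infinite countable group. Our goal is the following statement, in which ergodicity is not assumed.

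\begin{thm}\label{thm.model}
For a \pmp{} action $\Gamma\acts(X,\mu)$ on a standard probability space, the following are equivalent.
\begin{itemize}
\item[$(i)$] The action is measurably isomorphic to a minimal topologically free action on the Cantor space, equipped with an invariant Borel probability measure.
\item[$(ii)$] Its IRS is unconfined.
\end{itemize}
\end{thm}

As in the free case \cite{Weiss}, we code the action symbolically and repeatedly alter the code on a small set, so as to make every pattern appear syndetically. The use of strongly irreducible subshifts to approximate minimal ones is also known, see \cite{FT,FSZ}. The point here is that, for subshifts which are in addition of finite type, the alterations are local. They can therefore be carried out only at places where the action looks free, and $(ii)$ says that such places are syndetic.

\subsection{Flexible subshifts}

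\begin{df}
Let $\Sigma$ be a finite set and $r\in\N$. A non-empty closed invariant subset $Y\subset\Sigma^\Gamma$ is \defin{$r$-flexible} if it has the following two properties.
\begin{itemize}
\item[(FT)] If $y\in\Sigma^\Gamma$ agrees on each ball of radius $r$ with some element of $Y$, then $y\in Y$.
\item[(SI)] If $y_1,y_2\in Y$ and $E_1,E_2\subset\Gamma$ satisfy $d(E_1,E_2)>r$, then some $y\in Y$ agrees with $y_1$ on $E_1$ and with $y_2$ on $E_2$.
\end{itemize}
It is \defin{flexible} if it is $r$-flexible for some $r$.
\end{df}

In other words, $Y$ is a strongly irreducible subshift of finite type. Both properties persist when $r$ increases. By induction and compactness, (SI) extends to countable families of sets at pairwise distance $>r$. If $Y$ is flexible, then so is $Y\times\{0,1\}^\Gamma$.

\begin{lem}\label{lem.flexible}
Let $Y$ be $r$-flexible, let $p\in Y$, and let $s,R,\ell\in\N$ satisfy $2s+r\leq R\leq\ell$. Let $Y'$ be the set of pairs $(y,m)\in Y\times\{0,1\}^\Gamma$ such that $m$ is $R$-separated and $\ell$-dense, and such that $y$ agrees with $gp$ on $gB_s$ for every $g\in m$. Then $Y'$ is flexible.
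\end{lem}

\begin{proof}
The defining conditions are invariant and can be checked on balls of radius $\ell$. So $Y'$ is closed, invariant, and satisfies (FT) with constant $\ell$. If $m$ is a maximal $R$-separated set, then it is $\ell$-dense, and the balls $gB_s$ for $g\in m$ are at pairwise distance $>r$. Thus (SI) for $Y$ shows that $Y'$ is non-empty.

We prove (SI) with constant $5\ell$. Let $(y_1,m_1),(y_2,m_2)\in Y'$ and let $d(E_1,E_2)>5\ell$. The set
\[(m_1\cap E_1B_{2\ell})\cup(m_2\cap E_2B_{2\ell})\]
is $R$-separated. Add to it a maximal set of points outside $(E_1\cup E_2)B_\ell$ that keeps it $R$-separated, and call the result $m$. Then $m$ agrees with $m_i$ on $E_iB_\ell$. A point of $E_iB_\ell$ is within distance $\ell$ of a point of $m_i$, which lies in $E_iB_{2\ell}$ and hence in $m$. Any other point is within distance $R$ of $m$, by maximality. So $m$ is $\ell$-dense.

Put $n_i:=m\cap E_iB_{s+r}$, which is contained in $m_i$, and $E_i':=E_i\cup n_iB_s$, which is contained in $E_iB_\ell$. The sets
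\[E_1',\qquad E_2',\qquad gB_s\quad\text{for }g\in m\setminus(n_1\cup n_2)\]
are at pairwise distance $>r$. Hence some $y\in Y$ agrees with $y_i$ on $E_i'$, and with $gp$ on $gB_s$ for all $g\in m\setminus(n_1\cup n_2)$. It also agrees with $gp$ on $gB_s$ for $g\in n_i$, since $y_i$ does. Thus $(y,m)$ lies in $Y'$ and agrees with $(y_i,m_i)$ on $E_i$.
\end{proof}

\subsection{Construction of the model}

The next lemma is the inductive step. The sets $X_R$ are those of Lemma \ref{lem.marker}.

\begin{lem}\label{lem.step}
Let $\Gamma\acts(X,\mu)$ be a Borel \pmp{} action on a standard probability space such that every $X_R$ is syndetic. Let $Y$ be flexible, let $\varphi:X\to Y$ be Borel and equivariant, and let $n\geq1$. Then there are a flexible subshift $Y'\subset Y\times\{0,1\}^\Gamma$ and a Borel equivariant map $x\mapsto(\varphi'(x),m(x))$ from $X$ to $Y'$ such that:
\begin{enumerate}
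\item the set $\{x\mid\varphi'(x)(1)\neq\varphi(x)(1)\}$ has measure at most $2^{-n}$;
\item for all $(y,m)\in Y'$ and $z\in Y$, some translate of $y$ agrees with $z$ on $B_n$;
\item for all $(y,m)\in Y'$, the set $m$ is non-empty and $n$-separated.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $r$ such that $Y$ is $r$-flexible.

\paragraph{Step 1: A pattern that contains all patterns.}
Choose $z_1,\dots,z_k\in Y$ whose restrictions to $B_n$ include all restrictions of elements of $Y$. Choose $g_1,\dots,g_k\in\Gamma$ at pairwise distance $>2n+r$. By (SI), some $p\in Y$ agrees with $g_jz_j$ on $g_jB_n$ for each $j$. Fix $s$ such that $B_s$ contains all the $g_jB_n$.

For $z\in Y$, (SI) gives $z^*\in Y$ which agrees with $p$ on $B_s$ and with $z$ outside $B_{s+r}$. We take the one whose restriction to $B_{s+r}$ comes first in a fixed ordering of the finitely many patterns on $B_{s+r}$. The map $z\mapsto z^*$ is then Borel.

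\paragraph{Step 2: The subshift $Y'$.}
Choose an integer $R\geq\max(n,2s+4r)$ so large that $\lvert B_{s+r}\rvert\leq2^{-n}\lvert B_{R/2}\rvert$. Let $M$ be given by Lemma \ref{lem.marker}, and choose $\ell\geq R$ with $B_\ell M=X$. The set
\[m(x):=\{g\in\Gamma\mid g^{-1}x\in M\}\]
depends equivariantly on $x$, and it is $R$-separated and $\ell$-dense. Let $Y'$ be the flexible subshift that Lemma \ref{lem.flexible} associates with $p,s,R,\ell$. It satisfies item 3. It also satisfies item 2: if $(y,m)\in Y'$ and $g\in m$, then $(gg_j)^{-1}y$ agrees with $z_j$ on $B_n$.

\paragraph{Step 3: Altering the code.}
The balls $gB_{s+r}$ for $g\in m(x)$ are at pairwise distance $>2r$. Define $\varphi'(x)$ to agree with $g\,(g^{-1}\varphi(x))^*$ on $gB_{s+r}$ for each $g\in m(x)$, and with $\varphi(x)$ elsewhere. The map $\varphi'$ is Borel. It is equivariant because $\varphi$ and $m$ are.

A ball of radius $r$ meets at most one of the altered balls. On it, $\varphi'(x)$ thus agrees either with $\varphi(x)$ or with a single $g\,(g^{-1}\varphi(x))^*$. By (FT), $\varphi'(x)\in Y$. Moreover $\varphi'(x)$ agrees with $gp$ on $gB_s$ for $g\in m(x)$, so $(\varphi'(x),m(x))\in Y'$. Finally, if $\varphi'(x)(1)\neq\varphi(x)(1)$, then $m(x)$ meets $B_{s+r}$, that is, $x\in B_{s+r}M$. This set has measure at most $2^{-n}$.
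\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.model}]
Lemma \ref{lem.topfree} shows that $(i)$ implies $(ii)$. Assume $(ii)$. After removing an invariant null set, we may assume that the action is Borel and that every stabilizer lies in the support of the IRS. Every $X_R$ is then syndetic, by Lemma \ref{lem.unconfined}.

Let $(D_n)_{n\geq1}$ be a sequence of Borel subsets of $X$ such that any two distinct points are separated by $D_n$ for infinitely many $n$. Put $c_n(x):=\{g\mid g^{-1}x\in D_n\}$. We define flexible subshifts $Y_n\subset(\{0,1\}^\Gamma)^{2n}$ and Borel equivariant maps $\varphi_n:X\to Y_n$ by induction. The space $Y_0$ is a point. The pair $(Y_n,\varphi_n)$ is the output of Lemma \ref{lem.step} for the integer $n$ and the map
\[(\varphi_{n-1},c_n):X\to Y_{n-1}\times\{0,1\}^\Gamma.\]
Let $Z_n\subset X$ be the set in item 1 of that lemma. We call the factors $\{0,1\}^\Gamma$ \emph{layers}. Let $C\subset(\{0,1\}^\Gamma)^{\N}$ be the closed invariant set of sequences whose first $2n$ layers form an element of $Y_n$ for every $n$.

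By the Borel--Cantelli lemma, the invariant Borel set $X'$ of points $x$ such that each $g^{-1}x$ lies in only finitely many $Z_n$ has full measure. For $x\in X'$, every layer of $\varphi_n(x)$ converges pointwise as $n\to\infty$. This defines a Borel equivariant map $\Phi$ on $X'$. It takes values in $C$, because each $Y_n$ is closed and $Y_{n+1}$ projects into $Y_n$. In particular, $C$ is non-empty. For $x\in X'$ and all large $n$, layer $2n-1$ of $\Phi(x)$ contains $1$ if and only if $x\in D_n$. Hence $\Phi$ is injective. By the Lusin--Souslin theorem, it is an isomorphism from $(X,\mu)$ to $(C,\Phi_*\mu)$.

Let $y,z\in C$. By item 2 at stage $n$, some translate of $y$ agrees with $z$ on $B_n$ in the first $2n-1$ layers. So $C$ is minimal. By item 3, some translate of $y$ has a $2n$-th layer $m$ with $m\cap B_n=\{1\}$. Any $\gamma$ that fixes this translate lies in $m$, so its stabilizer misses $B_n\setminus\{1\}$. By Lemma \ref{lem.topfree}, the action on $C$ is topologically free. As $\Gamma$ is infinite, $C$ is infinite, and by minimality it has no isolated point. It is therefore a Cantor space.
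\end{proof}

\section{Subgroups of right-angled Artin groups}\label{sec.raag}

\subsection{Erasing letters in a semidirect product}

In this subsection, $W(I)$ denotes either the free group with basis $I$ throughout, or the $\Z/2\Z$-vector space with basis $I$ throughout. A subgroup is \defin{separable} if it is an intersection of finite index subgroups. The next proof follows the strategy of \cite[Section 3]{Jos21}: pass to a large finite cover, then erase most of the generators.

\begin{prop}\label{prop.erase}
Let $Q$ be a countable residually finite group, let $Q_0\leq Q$ be separable, and let $I=Q/Q_0$. Let $\Gamma\leq W(I)\rtimes Q$, acting on $I$ through its projection to $Q$, and let $I_\infty$ be the union of the infinite $\Gamma$-orbits. If $\Gamma$ contains a non-trivial element $\gamma$ of the normal closure of $I_\infty$ in $W(I)$, then $\Gamma$ has a profinite allosteric action.
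\end{prop}

\begin{proof}
We claim that for every finite $F\subset\Gamma\setminus\{1\}$ and every $\varepsilon>0$, there is a finite index subgroup $\Lambda\leq\Gamma$ disjoint from $F$ such that $\gamma$ moves a proportion at most $\varepsilon$ of $\Gamma/\Lambda$.

Choose a finite $J'\subset I_\infty$ whose normal closure in $W(I)$ contains $\gamma$, and a finite $J\subset I$ with $F\cap W(I)\subset W(J)$. Since $Q_0$ is separable, any given finite subset of $I$ injects into the finite $Q$-set $Q'\backslash I$ once the finite index normal subgroup $Q'$ of $Q$ is small enough. We can therefore choose $Q'$ so that:
\begin{itemize}
\item no element of $F\setminus W(I)$ projects into $Q'$;
\item $J$ injects into $Q'\backslash I$;
\item the image in $Q'\backslash I$ of each point of $J'$ has a $\Gamma$-orbit of size at least $\lvert J\rvert\lvert J'\rvert/\varepsilon$.
\end{itemize}
Send a letter $i\in I$ to $j$ if $i\in Q'j$ with $j\in J$, and to the identity if $i\notin Q'J$. This assignment is $Q'$-invariant, so it extends to a homomorphism
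\[\rho:W(I)\rtimes Q'\to W(J)\]
which is trivial on $Q'$ and is the identity on $W(J)$. As $W(J)$ is residually finite, it has a finite index subgroup $V$ disjoint from $F$. Then $\Lambda:=\Gamma\cap\rho^{-1}(V)$ has finite index in $\Gamma$ and is disjoint from $F$.

Let $g\in\Gamma$ project to $q\in Q$. The element $g^{-1}\gamma g$ lies in the normal closure of $q^{-1}J'$ in $W(I)$. If $q^{-1}J'$ is disjoint from $Q'J$, then $\rho(g^{-1}\gamma g)=1$, so $\gamma$ fixes $g\Lambda$. When $g\Lambda$ is uniformly distributed and $j'\in J'$, the image of $q^{-1}j'$ in $Q'\backslash I$ is uniformly distributed on its $\Gamma$-orbit. It thus lies in the image of $J$ with probability at most $\varepsilon/\lvert J'\rvert$. Summing over $j'$ proves the claim.

Apply the claim to finite sets $F_n$ exhausting $\Gamma\setminus\{1\}$ and to $\varepsilon_n=2^{-n-1}$, for $n\geq1$, to get subgroups $\Lambda_n$. The chain $\Gamma_n:=\Lambda_1\cap\dots\cap\Lambda_n$ has trivial intersection. A coset $g\Gamma_n$ is fixed by $\gamma$ exactly when $g\Lambda_1,\dots,g\Lambda_n$ are. So $\gamma$ fixes at least half of $\Gamma/\Gamma_n$ for every $n$, and the profinite action is allosteric.
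\end{proof}

\subsection{Non-abelian subgroups}

Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}. Hence they are residually finite and have unique roots: $a^k=b^k$ with $k\geq1$ implies $a=b$.

\begin{thm}\label{thm.raag}
Every non-abelian subgroup of a right-angled Artin group has a profinite allosteric action.
\end{thm}

\begin{proof}
Here $W(I)$ is the free group on $I$. We prove the conclusion for all non-abelian subgroups $\Gamma\leq A\times\Z^k$, where $k\geq0$ is arbitrary, by induction on the number of standard generators of the right-angled Artin group $A$. If $A$ is trivial, there is nothing to prove.

Let $w$ be a standard generator. Let $A'$ be the subgroup generated by the other ones, and $A_0\leq A'$ the subgroup generated by those adjacent to $w$. Put $Q=A'\times\Z^k$, $Q_0=A_0\times\Z^k$ and $I=Q/Q_0$. Then
\[A\times\Z^k=\langle Q,w\mid [w,Q_0]=1\rangle=W(I)\rtimes Q,\]
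where the letter $qQ_0$ corresponds to $qwq^{-1}$.

There is a retraction $\sigma:Q\to Q_0$. So $Q_0=\{q\mid\sigma(q)=q\}$ is closed in the profinite topology of $Q$, that is, separable. If $q^j\in Q_0$ with $j\geq1$, then $q^j=\sigma(q)^j$, so $q\in Q_0$. The same holds for the conjugates of $Q_0$. It follows that every finite $\Gamma$-orbit in $I$ is a single point.

If $\Gamma$ meets the normal closure of $I_\infty$ in $W(I)$ non-trivially, Proposition \ref{prop.erase} applies. Otherwise, erasing the letters of $I_\infty$ embeds $\Gamma$ in the direct product $W(I\setminus I_\infty)\times Q$. Let $P$ be the projection of $\Gamma$ to the first factor. It is a free group, and we view $\Gamma$ as a subgroup of $P\times Q$. If $P$ is abelian, then $\Gamma$ embeds in $A'\times\Z^{k+1}$. If $\Gamma\cap P$ is trivial, then $\Gamma$ embeds in $A'\times\Z^k$. In both cases the induction hypothesis applies.

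In the remaining case, write $P=\langle u\rangle*P'$, where $u$ is a basis element and $P'$ is a non-trivial free group. Then
\[P\times Q=W(I')\rtimes(P'\times Q),\qquad I'=(P'\times Q)/Q,\]
where $W(I')$ is the normal closure of $u$ in $P$. The group $P'\times Q$ is residually finite, $Q$ is separable in it, and $\Gamma$ acts transitively on the infinite set $I'$. Both $W(I')$ and $\Gamma\cap P$ are non-trivial normal subgroups of $P$. They intersect non-trivially, for otherwise they would commute and $P$ would contain $\Z^2$. Proposition \ref{prop.erase} applies again.
\end{proof}

\section{Proofs of the main theorems}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The IRS of an allosteric action is non-trivial, and it is unconfined by Lemma \ref{lem.topfree}. Conversely, let $\nu$ be a non-trivial unconfined IRS. Non-trivial subgroups with finitely many conjugates are confined, so $\Gamma$ is infinite. By \cite[Proposition 13]{AGV}, $\nu$ is the IRS of a \pmp{} action on a standard probability space. Almost every ergodic component of this action has its IRS supported in $\supp(\nu)$, and a set of components of positive measure are not essentially free. Applying Theorem \ref{thm.model} to a component with both properties gives an allosteric action.
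\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.prof}]
A minimal topologically free action of an abelian group is free, since fixed point sets are closed and invariant. Allostery is a commensurability invariant \cite[Theorem 2.9]{Jos21}, so virtually abelian groups are not allosteric.

If $\Gamma$ is not virtually abelian, it has a non-abelian finite index subgroup $\Gamma'$ that embeds in a right-angled Artin group. Theorem \ref{thm.raag} gives a chain $(\Gamma_n)$ in $\Gamma'$ with trivial intersection, and $\gamma\neq1$ that fixes a proportion at least $c>0$ of every $\Gamma'/\Gamma_n$. This is also a chain in $\Gamma$, and $\gamma$ fixes a proportion at least $c/[\Gamma:\Gamma']$ of every $\Gamma/\Gamma_n$. By Proposition \ref{prop.continuum}, for every small enough $t>0$ there is a profinite allosteric action of $\Gamma$ in which $\Fix(\gamma)$ has measure $t$. The number $t$ is determined by the IRS. So these actions have distinct IRS's and are not measurably isomorphic. By unique ergodicity, they are not topologically isomorphic either.
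\end{proof}

For Theorem \ref{thm.wm} we need a source of unconfined IRS's.

\begin{prop}\label{prop.wm}
Let $N$ be a normal subgroup of a countable group $\Gamma$ such that $Q=\Gamma/N$ is infinite. Let $H:\{0,1\}^Q\to\Sub(N)$ be a continuous $\Gamma$-equivariant map with $H(\emptyset)=\{1\}$, and let $\gamma\in H(Q)\setminus\{1\}$. Then for every $0<t<1$, the group $\Gamma$ has a weakly mixing allosteric action on the Cantor space in which $\Fix(\gamma)$ has measure $t$.
\end{prop}

\begin{proof}
Let $Q\acts(X,\mu)$ be the free part of the Bernoulli shift $[0,1]^Q$. This action is mixing and $\mu$ has no atoms. We let $\Gamma$ act on $X$ through $Q$.

\paragraph{Step 1: An unconfined IRS.}
For a Borel set $D\subset X$, put
\[S_D(x):=\{q\in Q\mid q^{-1}x\in D\},\qquad f(D):=\mu(\{x\mid\gamma\in H(S_D(x))\}).\]
By continuity, there is a non-empty finite $J\subset Q$ such that whether $\gamma\in H(S)$ depends only on $S\cap J$. Therefore $\lvert f(D)-f(D')\rvert\leq\lvert J\rvert\,\mu(D\triangle D')$. Also $f(\emptyset)=0$ and $f(X)=1$.

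Let $(J_n)$ be an increasing sequence of finite sets with union $Q$. Lemma \ref{lem.marker}, applied to the free action of $Q$, gives syndetic Borel sets $M_n\subset X$ with $\sum_n\lvert J_n\rvert\,\mu(M_n)<(1-t)/\lvert J\rvert$. The set $D':=X\setminus\bigcup_nJ_n^{-1}M_n$ then satisfies $f(D')>t$. As $\mu$ has no atoms, the intermediate value theorem yields $D\subset D'$ with $f(D)=t$. Put $H_x:=H(S_D(x))$.

If $x\in M_n$, then $S_D(x)$ is disjoint from $J_n$. Given a finite $F\subset\Gamma\setminus\{1\}$, continuity of $H$ at $\emptyset$ thus provides $n$ such that $H_x\cap F=\emptyset$ for all $x\in M_n$. Since $M_n$ is syndetic, Lemma \ref{lem.unconfined} shows that the law of $H_x$ is an unconfined IRS.

\paragraph{Step 2: A weakly mixing realization.}
We use the Bernoulli construction of \cite{AGV}. Pick $x$ according to $\mu$. Then pick $\omega:\Gamma\to[0,1]$ constant on each coset $H_xg$, with independent uniform values on distinct cosets. The law $\widetilde\mu$ of $(x,\omega)$ is invariant under the diagonal action of $\Gamma$. The subgroup $H_x\leq N$ fixes $(x,\omega)$, whereas almost surely $\omega(g^{-1})\neq\omega(1)$ for all $g\notin H_x$. So the stabilizer of $(x,\omega)$ is almost surely $H_x$.

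Let $(g_k)$ be a sequence in $\Gamma$ with pairwise distinct images in $Q$. Let $f_1,f_2$ be bounded measurable functions of $x$ and of the restriction of $\omega$ to a finite set $E$, and let $\bar f_1,\bar f_2$ be their conditional expectations given $x$. For large $k$, the sets $Ng_k^{-1}E$ and $NE$ are disjoint, so $f_1\circ g_k$ and $f_2$ are independent given $x$. As $Q\acts X$ is mixing, we get
\[\lim_k\int (f_1\circ g_k)f_2\,d\widetilde\mu=\lim_k\int(\bar f_1\circ g_k)\bar f_2\,d\mu=\int f_1\,d\widetilde\mu\int f_2\,d\widetilde\mu.\]
Such functions are dense in $L^2(\widetilde\mu)$, so the action is weakly mixing. Its IRS is unconfined and $\Fix(\gamma)$ has measure $t$. The model given by Theorem \ref{thm.model} is the required action.
\end{proof}

We shall also need the following Dehn filling theorem. It combines \cite[Theorem 2.27]{DGO} with Sun's Cohen--Lyndon theorem \cite[Corollary 2.7]{Sun}, both applied to the maximal virtually cyclic subgroup containing a loxodromic element.

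\begin{thm}[Dahmani--Guirardel--Osin, Sun]\label{thm.sun}
Let $G$ be acylindrically hyperbolic. There are an infinite virtually cyclic subgroup $\bar E\leq G$ and a finite set $F\subset\bar E\setminus\{1\}$ with the following property. If $\bar L$ is a normal subgroup of $\bar E$ disjoint from $F$, and $\bar N$ is its normal closure in $G$, then $\bar N\cap\bar E=\bar L$, and $\bar N$ is the free product of the groups $\tau\bar L\tau^{-1}$, where $\tau$ ranges over some left transversal $\bar T$ of $\bar E\bar N$ in $G$.
\end{thm}

The idea of producing IRS's from normal closures of some of these free factors is taken from Glasner and Hase \cite{GH}, who build on Kechris and Quorning \cite{KQ}.

\begin{proof}[Proof of Theorem \ref{thm.wm}]
In case $(b)$, apply Proposition \ref{prop.wm} to $N=\bigoplus_QL$ and $H(S)=\bigoplus_SL$. We turn to case $(a)$. Let $G=\Gamma/Z$, let $\bar E$ and $F$ be given by Theorem \ref{thm.sun}, and let $E$ be the preimage of $\bar E$ in $\Gamma$.

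\paragraph{Step 1: A cyclic normal subgroup of $E$.}
We claim that $E$ has an infinite cyclic normal subgroup $\langle c\rangle$ meeting $Z$ trivially. This is clear if $Z$ is trivial. Otherwise, let $a\in E$ have an image of infinite order in $\bar E$. Then $a^2$ centralizes $Z$, and $\langle a^2,Z\rangle\cong\Z^2$ has finite index in $E$. Let $V\cong\Z^2$ be its normal core in $E$. The group $E$ acts on $V\otimes\mathbb Q$ through a finite quotient and preserves the line spanned by $V\cap Z$. By Maschke's theorem, it preserves a complementary line. The intersection of that line with $V$ is the desired subgroup.

\paragraph{Step 2: An infinite quotient.}
Let $L=\langle c^n\rangle$, and let $\bar L\cong L$ be its image in $\bar E$. For large $n$, the subgroup $\bar L$ is disjoint from $F$. Let $\bar N$ and $\bar T$ be as in Theorem \ref{thm.sun} and put $Q=G/\bar N$. The image $P\cong\bar E/\bar L$ of $\bar E$ in $Q$ is finite, of order at least $n$.

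Suppose that $Q$ is finite. Then $\bar N$ is a free group of rank $\lvert Q\rvert/\lvert P\rvert$ and index $\lvert Q\rvert$. So $G$ is finitely generated and virtually free, with rational Euler characteristic
\[\chi(G)=\frac1{\lvert Q\rvert}-\frac1{\lvert P\rvert}>-\frac1n.\]
But $\chi(G)<0$ because $G$ is not virtually cyclic, so this happens for only finitely many $n$. We fix $n$ such that $Q$ is infinite.

\paragraph{Step 3: Erasing free factors.}
Lift $\bar T$ to a set $T\subset\Gamma$. It maps bijectively onto $I:=Q/P$. For $\tau\in T$ with image $i\in I$, put $L_i:=\tau L\tau^{-1}$. Let $N_0$ be the subgroup generated by the $L_i$. The composition $*_{i\in I}L_i\to N_0\to\bar N$ is an isomorphism, so $N_0$ is the free product of the $L_i$.

Since $G=\bar N\bar T\bar E$ and $Z\leq E$, we have $\Gamma=N_0TE$. Let $g\in\Gamma$ and let $\tau\in T$ have image $i$. Write $g\tau=u\tau'e$ with $u\in N_0$, $\tau'\in T$ and $e\in E$. Then $\tau'$ has image $gi$, and
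\[gL_ig^{-1}=uL_{gi}u^{-1}.\]
In particular $N_0$ is normal in $\Gamma$. For $S\subset Q$, let $H(S)$ be the normal closure in $N_0$ of the groups $L_{qP}$ with $q\in S$. The last formula shows that $H$ is $\Gamma$-equivariant. We have $H(\emptyset)=\{1\}$ and $H(Q)=N_0\neq\{1\}$.

The group $H(S)$ is the kernel of the retraction of $N_0$ that erases the factors $L_{qP}$ with $q\in S$. A given element of $N_0$ involves finitely many factors, and $P$ is finite. So whether this element lies in $H(S)$ depends on only finitely many coordinates of $S$. Hence $H$ is continuous. Proposition \ref{prop.wm} now applies, with $N=N_0Z$ the kernel of $\Gamma\to Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.examples}]
1. By Minasyan and Osin \cite[Theorem 2.8]{MO}, such a group is acylindrically hyperbolic, or has an infinite cyclic normal subgroup with acylindrically hyperbolic quotient, or is virtually polycyclic. Theorem \ref{thm.wm} covers the first two cases. In the third, the group has countably many subgroups and is not allosteric \cite[Corollary 2.4]{Jos21}.

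2. Rank one lattices are non-elementary relatively hyperbolic groups, hence acylindrically hyperbolic \cite{Osin}. The higher rank case was observed in \cite{Jos21}. Indeed, by \cite{SZ}, every non-trivial ergodic IRS of such a lattice is carried by finite index subgroups, and these are confined.

3. Theorem \ref{thm.wm} applies to lattices in $\mathrm{Sp}(2,1)$, which have property $(T)$. It also applies to Higman's four-generator group, which has no proper finite index subgroup and is acylindrically hyperbolic \cite{MO}. Finally, let $Q$ be the first Grigorchuk group, and let $I$ be the orbit of the ray $1^\infty$ in the boundary of the binary tree. Bartholdi and Erschler \cite{BE} proved that $(\bigoplus_I\Z/2\Z)\rtimes Q$ has intermediate growth. The group $Q$ is residually finite and $I$ is infinite. The stabilizer of a ray is an intersection of vertex stabilizers, so it is separable. Proposition \ref{prop.erase} therefore gives a profinite allosteric action of this semidirect product.
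\end{proof}

\begin{rmq}
In Theorems \ref{thm.main} and \ref{thm.model}, it is not enough that almost every subgroup fails to be confined. Let $S\subset\N$ be chosen by fair coin tosses, and consider the random subgroup $\mathrm{FSym}(S)$ of the finitary symmetric group $\mathrm{FSym}(\N)$. It is almost surely not confined, because $S$ has infinite complement. However, the support of its law contains the whole group, which is confined.
\end{rmq}

\begin{rmq}
The IRS of a profinite allosteric action is never weakly mixing \cite[Proposition 2.8]{Jos21}. In contrast, the actions of Theorem \ref{thm.wm} have weakly mixing IRS's and no non-trivial profinite factor. Non-amenable surface groups and closed hyperbolic $3$-manifold groups thus have a continuum of allosteric actions of each of the two kinds.
\end{rmq}

All our examples of unconfined IRS's are built from proper quotients of the group, although Theorem \ref{thm.main} does not require any.

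\begin{qu}
Is there a simple allosteric group?
\end{qu}

\end{document}
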